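\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
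\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Eigenvalue crossings in arbitrary dimension]{Eigenvalue crossings and winding numbers\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomi and Tauber wrote the winding number of a map from a three-manifold to $SU(N)$ as a sum of Chern numbers attached to the crossings of two consecutive eigenvalues. We extend their formula to every dimension, every multiplicity and the whole cohomology ring of $SU(N)$. For a generic map, each product of $m-1$ winding classes is represented by a Schur form of the Berry curvature on the locus where exactly $m$ prescribed eigenvalues meet. This locus need not be compact, yet the higher crossings at its ends produce no correction term. We deduce a local formula for all continuous maps. We then characterize the crossings that a homotopy can remove, and find the exact minimal number of $m$-fold crossings in dimension $m^2-1$. Floquet loops over a torus with enough bands need only double crossings. Over other parameter spaces they can need arbitrarily high multiplicities, although all the corresponding charges vanish.
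\end{abstract}

\maketitle

\section{Introduction}

A periodically driven crystal is described by its unitary propagator. Once the evolution has been closed into a loop, this is a map $U:T^{d-1}\times S^1\to U(N)$, and its odd winding numbers are the bulk indices of the system \cite{RLBL,SS}. For $d=3$, Nathan and Rudner \cite{NR} proposed to read the index off the degeneracies of the spectrum. Gomi and Tauber \cite[Theorem 2.4]{GT} made this a theorem. If a map from a closed oriented three-manifold to $SU(N)$ has finitely many crossings, each involving a single pair of eigenvalues, then $-W_3(U)$ is the sum of the Chern numbers around the points where the eigenvalues $j$ and $j+1$ meet. The label $j$ can be chosen freely.

Higher dimensions bring a new difficulty. A crossing of $m$ eigenvalues has codimension $m^2-1$. From dimension six on, different double crossings intersect. From dimension eight on, a double crossing runs into triple ones, where it becomes singular and its eigenbundle does not extend. One may ask whether a local formula survives, and what the higher crossings measure.

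Several earlier works bear on these questions. In dimension three, $W_3$ can be computed from discrete spectral data \cite{HAF}, and Shiozaki \cite{Sh} does so using only local spectral gaps. Nicolaescu \cite{Ni} and Cibotaru \cite{Ci} localize the odd classes in any dimension, but on Schubert cycles. These are defined by a fixed eigenvalue and an auxiliary flag, and are not crossing loci. M\"uller \cite{Mu} shows that non-zero products of odd classes force many eigenvalues of a Fredholm family into a small window. Douglas and Kaminker \cite{DK} introduce the minimal multiplicity in a homotopy class of such families and ask for estimates of it. For static Hamiltonians, the charges of crossing surfaces in dimension five are studied in \cite{LZ,CLZ}, and multifold degeneracies in \cite{IGYTB}.

Our main result, Theorem~\ref{thm:main}, answers both questions. For a generic map in any dimension, every winding number is the integral of a characteristic form over the set where the eigenvalues $j$ and $j+1$ meet and no third one joins them. In the same way the $m$-fold crossings compute the products of $m-1$ winding classes. Theorem~\ref{thm:all} then removes the genericity assumption. It contains both local formulas of \cite{GT}.

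We also study the converse problem of removing crossings. The minimal multiplicity in a homotopy class turns out to be determined by the rank filtration of $U(N)$ considered by Miller \cite{Mi}. In dimension $m^2-1$ the lower bound that the formula gives for the number of $m$-fold crossings is attained. In higher dimensions there are further obstructions, which we detect in stable homotopy.

The proof in \cite{GT} uses the basic gerbe, which is specific to degree three. We instead resolve the crossing locus by a Grassmann bundle, as is customary for degeneracy loci \cite{FP}. The higher crossings become walls in the resolution, and the main point is that certain Schur forms have no flux through these walls. The removal of crossings uses deformations of the eigenvalues at fixed eigenvectors, together with perturbations of small rank. Agrachev \cite{Ag} uses both devices for Hermitian matrices.

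Section~\ref{sec:results} contains the statements and some examples, and Section~\ref{sec:proofs} the proofs.

\section{Local formulas for unitary maps}\label{sec:results}

Throughout, $X$ is a closed oriented smooth manifold of dimension $d$, and $2\le m\le N$. We use the same letter for a subspace of $\C^N$ and the orthogonal projection onto it.

The ring $H^*(U(N);\Z)$ is the exterior algebra on the classes of the bi-invariant forms
\[
\omega_n=\frac{(-1)^n(n!)^2}{(2n+1)!\,(2\pi\ii)^{n+1}}\,\tr(V^{-1}\dd V)^{2n+1},\qquad 0\le n<N.
\]
For $SU(N)$ one omits $\omega_0$. If $d=2n+1$, the winding number of $U:X\to U(N)$ is
\[
W_{2n+1}(U)=\frac1{n!}\int_XU^*\omega_n .
\]
For $n=1$ this is the normalization of \cite{GT}. When $U$ is only continuous, such integrals are understood in cohomology.

As in \cite[Lemma 2.1]{GT}, we write the eigenvalues of $V\in SU(N)$ as $\ee^{2\pi\ii\lambda_i}$, where $\lambda_1\ge\dots\ge\lambda_N\ge\lambda_1-1$ and $\lambda_1+\dots+\lambda_N=0$. These \emph{phases} are unique and depend continuously on $V$. We extend the labels to $\Z$ by $\lambda_{i+N}=\lambda_i-1$. The \emph{gaps} $t_i=\lambda_i-\lambda_{i+1}$, $i\in\Z/N$, are non-negative and add up to $1$. For $U:X\to SU(N)$ put
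\begin{align*}
D_{j,m}(U)&=\{x\in X\mid \lambda_j=\dots=\lambda_{j+m-1}\},\\
\Cr_{j,m}(U)&=\{x\in X\mid \lambda_{j-1}>\lambda_j=\dots=\lambda_{j+m-1}>\lambda_{j+m}\}.
\end{align*}
The first set is compact and the second is open in it. No condition is imposed on the remaining eigenvalues. A map to $U(N)$ need not admit a continuous labelling of its eigenvalues, and there we use
\[
\Cr_m(U)=\{(x,K)\mid K\text{ is an eigenspace of }U(x),\ \dim K=m\}.
\]
An eigenspace always means a full eigenspace. For maps to $SU(N)$, the set $\Cr_m(U)$ is the disjoint union of the $\Cr_{j,m}(U)$, $j\in\Z/N$.

\subsection{Main theorem}

\begin{defn}
Let $U:X\to U(N)$ be smooth and let $K$ be an eigenspace of $U(x)$. Let $\delta_{x,K}:T_xX\to\su(K)$ be the traceless part of the compression of $U^{-1}\dd U$ to $K$. We call $U$ \emph{generic} if all the maps $\delta_{x,K}$ are onto.
\end{defn}

Generic maps may have simultaneous crossings and crossings of high multiplicity. They are obtained by an arbitrarily small constant perturbation.

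\begin{prop}\label{prop:generic}
If $U$ is smooth, then $gU$ is generic for almost every $g\in SU(N)$. If $U$ is generic, then $\Cr_m(U)$ is a manifold immersed in $X$ with codimension $m^2-1$, and $\delta_{x,K}$ identifies its normal space with $\su(K)$.
\end{prop}

We orient $\su(K)\cong\su(m)$ by the volume form $\omega_{m-1}\wedge\dots\wedge\omega_1$ of $SU(m)$. This orients $\Cr_m(U)$, with the normal directions placed first. The eigenspaces $K$ form a vector bundle of rank $m$ over $\Cr_m(U)$, with normalized Berry curvature
\[
\Omega_K=\frac1{2\pi\ii}\,K\,\dd K\wedge\dd K .
\]
The form $\det(1+\Omega_K)$ represents the total Chern class of the dual bundle $K^*$.

Given integers $N>a_1>\dots>a_{m-1}>a_m=0$, set
\[
\omega_a=\omega_{a_1}\wedge\dots\wedge\omega_{a_{m-1}},\qquad
S_a(u_1,\dots,u_m)=\frac{\det(u_k^{a_l})_{k,l\le m}}{\det(u_k^{m-l})_{k,l\le m}} .
\]
As $m$ and $a$ vary, the $\omega_a$ give a basis of the reduced cohomology of $SU(N)$. The Schur polynomial $S_a$ is symmetric, so it defines a closed Chern--Weil form $S_a(\Omega_K)$. From now on, $\eta$ is a closed form on $X$ of degree $d-\deg\omega_a$.

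\begin{thm}\label{thm:main}
Let $U:X\to SU(N)$ be generic. Then, for every $j$,
\begin{equation}\label{eq:main}
\int_XU^*\omega_a\wedge\eta=\int_{\Cr_{j,m}(U)}S_a(\Omega_K)\wedge\eta .
\end{equation}
For a generic map $U:X\to U(N)$ one has
\begin{equation}\label{eq:mainU}
N\int_XU^*\omega_a\wedge\eta=\int_{\Cr_m(U)}S_a(\Omega_K)\wedge\eta .
\end{equation}
The integrals on the right converge absolutely.
\end{thm}

\begin{exmp}
Take $m=2$, $a_1=n$ and $d=2n+1$. Then $S_a=h_n=\sum_{k=0}^nu_1^ku_2^{n-k}$, and
\[
W_{2n+1}(U)=\frac1{n!}\int_{\Cr_{j,2}(U)}h_n(\Omega_K).
\]
For $n=1$ this counts points with signs. The sign of $x$ is minus the Chern number of the $j$th eigenline around $x$, as in \cite{GT}. If $c_1,c_2$ denote the Chern forms of $K^*$, the next cases are
\[
W_5=\frac12\int_{\Cr_{j,2}}c_1,\quad
W_7=\frac16\int_{\Cr_{j,2}}(c_1^2-c_2),\quad
W_9=\frac1{24}\int_{\Cr_{j,2}}(c_1^3-2c_1c_2).
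\]
In the last formula the domain may end on curves of triple crossings, which contribute nothing.
\end{exmp}

\begin{exmp}
Take $a=(m-1,\dots,1,0)$ and $d=m^2-1$. Then $S_a=1$. For each $j$, the signed number of points where $\lambda_j=\dots=\lambda_{j+m-1}$ is therefore
\begin{equation}\label{eq:w}
w(U)=\int_XU^*(\omega_{m-1}\wedge\dots\wedge\omega_1).
\end{equation}

For the identity map of $SU(3)$ there is one triple point for each $j$, a central element, and $w=1$. The same number can be computed from the double crossings, with $a_1=2$ and $\eta=\omega_1$. The set $\Cr_{2,2}\cong(0,1)\times\C P^2$ consists of the matrices $\ee^{-2\pi\ii\theta/3}\ee^{2\pi\ii\theta L}$, where $L$ is a line, and it has a triple point at each end. On it $h_1(\Omega_K)=-\tr\Omega_L$, and $\omega_1=2\sin^2(\pi\theta)\,\dd\theta\wedge\tr\Omega_L$ by \eqref{eq:loop} below. The integral of their product indeed has absolute value $1$.
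\end{exmp}

\subsection{A version for arbitrary maps}

Explicit models are seldom generic. We now assume only that $U:X\to SU(N)$ is continuous.

\begin{defn}
A \emph{piece} of $D_{j,m}(U)$ is a subset $C$ that is open and closed in it. Choose an open set $O\supset C$ in $X$ with $\overline O\cap D_{j,m}(U)=C$. The \emph{charge} of $C$ is
\[
Q_a(C;\eta)=\int_{\Cr_{j,m}(U')\cap O}S_a(\Omega_K)\wedge\eta,
\]
where $U':X\to SU(N)$ is generic and sufficiently close to $U$ in the uniform norm.
\end{defn}

For $j-N<i<j$, the eigenvectors labelled $i+1,\dots,j$ span a vector bundle $E_{i,j}$ over the set where $t_i>0$ and $t_j>0$. The last part of the next theorem uses it to compute charges without perturbing $U$.

\begin{thm}\label{thm:all}
Let $U:X\to SU(N)$ be continuous.
\begin{enumerate}
\item The charge of $C$ does not depend on $O$ or $U'$, and it depends on $U$ only near $C$. For every $j$ and every finite partition of $D_{j,m}(U)$ into pieces,
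\[
\int_XU^*\omega_a\wedge\eta=\sum_CQ_a(C;\eta).
\]
\item If $m=2$ and the class of $\eta$ is integral, every charge is an integer.
\item Let $m=2$ and $a_1=n$, and suppose that a gap $t_i$, $j-N<i<j$, does not vanish on $C$. Let $M$ be a compact neighborhood of $C$ with smooth boundary, such that $t_i>0$ on $M$ and $M\cap D_{j,2}(U)=C$. Then
\[
Q_a(C;\eta)=(-1)^n\,n!\int_{\partial M}\ch_n(E_{i,j})\wedge\eta .
\]
\end{enumerate}
\end{thm}

In particular, if $d=2n+1$ and part (3) applies to each piece $C$, with some label $i_C$, then
\begin{equation}\label{eq:chern}
W_{2n+1}(U)=(-1)^n\sum_C\int_{\partial M_C}\ch_n(E_{i_C,j}).
\end{equation}
Since the gaps add up to $1$, this covers isolated crossings of any multiplicity. For $n=1$ and $i_C=j-1$ it is \cite[Theorem 2.4]{GT}. Taking $i_C=0$ on the components of $U^{-1}(\one)$ when $1\le j<N$ gives \cite[Theorem 2.8]{GT}. For $n=1$ the formula is also close to that of \cite{Sh}.

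\begin{exmp}
Let $\Gamma_1,\dots,\Gamma_5$ be anticommuting Hermitian involutions of $\C^4$, and let $U(x)=x_0+\ii\sum_kx_k\Gamma_k$ on $S^5$. Every eigenvalue is everywhere degenerate. The set $D_{2,2}(U)$ is the single fourfold point $x_0=1$. On a small sphere around it, $E_{0,2}$ is the positive eigenbundle of $\sum_kx_k\Gamma_k$, that is, the instanton bundle. So \eqref{eq:chern} gives $W_5(U)=\pm1$.
\end{exmp}

\subsection{Unavoidable crossings and Floquet loops}

By Theorem~\ref{thm:all}, if $[U^*\omega_a]\neq0$ then $D_{j,m}(U)$ is non-empty for every $j$. We turn to the converse. Following \cite{DK}, let $\mult(U)$ be the least $k$ such that $U:X\to SU(N)$ is homotopic to a map whose eigenvalues all have multiplicity at most $k$. Put
\[
F_k=\{V\in U(N)\mid\rank(V-\one)\le k\}.
\]

\begin{thm}\label{thm:remove}
For a continuous map $U:X\to SU(N)$ and any $j$, the following are equivalent:
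\begin{enumerate}
\item $\mult(U)<m$;
\item $U$ is homotopic to a map $U'$ with $D_{j,m}(U')=\emptyset$;
\item $U$ is homotopic in $U(N)$ to a map with values in $F_{m-2}$.
\end{enumerate}
\end{thm}

Thus if the $m$-fold crossings can be removed for one label, they can be removed for all labels at once. For $d<m^2-1$ this is always possible, by Proposition~\ref{prop:generic}. In the next dimension, the bound given by Theorem~\ref{thm:main} is sharp.

\begin{thm}\label{thm:count}
Let $X$ be connected, of dimension $m^2-1$, and let $U:X\to SU(N)$ be continuous. The least number of points of $\Cr_m(U')$, over generic maps $U'$ homotopic to $U$, is $N|w(U)|$, with $w$ as in \eqref{eq:w}.
\end{thm}

So in dimension three the minimal number of generic crossings is $N|W_3(U)|$.

A \emph{Floquet loop} over $B$ is a map $U:B\times S^1\to SU(N)$ with $U(\cdot,0)=\one$, where $S^1=\R/\Z$. It factors through a suspension, so $[U^*\omega_a]=0$ whenever $m\ge3$. This suggests that Floquet loops need only double crossings. Over a Brillouin torus with enough bands, that is correct.

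\begin{cor}\label{cor:torus}
Let $d\le2N-1$. Every map $U:S^d\to SU(N)$ and every Floquet loop $U$ over $T^{d-1}$ satisfies $\mult(U)\le2$.
\end{cor}

In particular, a map with at most double eigenvalues can be non-trivial in $K$-theory even when $H^1(X)=H^3(X)=0$; compare \cite[Section 6]{DK}.

Over other parameter spaces the suggestion is false. For a closed connected submanifold $B\subset\Gr_r(\C^N)$ and a point $P_0\in B$, consider the Floquet loop
\[
U_B(P,\theta)=\ee^{2\pi\ii\theta P}\,\ee^{-2\pi\ii\theta P_0}.
\]

\begin{thm}\label{thm:hidden}
For $B=\HP^2\subset\Gr_2(\C^6)$ one has $\mult(U_B)=3$. If $r\ge2$ is a prime power and $B=\Gr_r(\C^N)$, then $\mult(U_B)=r+1$ for all sufficiently large $N$.
\end{thm}

The classes $[U^*\omega_a]$ therefore decide whether triple crossings can be removed up to dimension eight, and no longer do so in dimension nine. We do not know whether Corollary~\ref{cor:torus} holds for $d>2N-1$.

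\section{Proofs}\label{sec:proofs}

We use two standard computations. First, let $P$ be a smooth family of projections, $z=\ee^{2\pi\ii\theta}$ and $V=\ee^{2\pi\ii\theta P}$. Then $V^{-1}\dd V=2\pi\ii P\,\dd\theta+\beta$, where $\beta=(z-1)V^{-1}\dd P$ is off-diagonal with respect to $P$ and $\beta^2=-|z-1|^2(\dd P)^2$. Hence
\begin{equation}\label{eq:loop}
V^*\omega_n=\binom{2n}{n}^{-1}|z-1|^{2n}\,\dd\theta\wedge\tr\Omega_P^n,
\qquad \int_0^1|z-1|^{2n}\,\dd\theta=\binom{2n}{n},
\end{equation}
where $\tr\Omega_P^0=\rank P$. The classes $[\omega_n]$ are primitive, so their pull-backs add under pointwise products of maps.

Second, let $E$ be a Hermitian bundle of rank $k$. Let $L_1,\dots,L_k$ be the tautological lines on its complete flag bundle, and $u_i=c_1(L_i^*)$. In cohomology, integration over the fibers acts by
\begin{equation}\label{eq:gysin}
u_1^{b_1}\cdots u_k^{b_k}\longmapsto\det(u_i^{b_l})\big/\det(u_i^{k-l}),
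\end{equation}
the right side being read as a characteristic class of $E^*$; see \cite[Chapter 4]{FP}.

\subsection{Resolution of the crossing locus}

Define
\[
R_m=\{(V,P)\in U(N)\times\Gr_m(\C^N)\mid V\text{ acts on }P\text{ as a scalar}\}.
\]
We write $z$ for this scalar and $\pi_m:R_m\to U(N)$ for the projection. The space $R_m$ is a bundle with fiber $U(1)\times U(N-m)$ over a simply connected Grassmannian. So it is a closed connected orientable manifold of dimension $N^2-m^2+1$. Let $R_m^\circ$ be the open subset where $P$ is a full eigenspace.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $(V,P)\in R_m$ and let $K\supset P$ be the eigenspace. Identify $T_VU(N)$ with $\mathfrak u(N)$ by left translation. Within $R_m$ we may conjugate $(V,P)$, change the scalar $V|_K$, and change $V|_{K^\perp}$ freely. Hence the image of $\dd\pi_m$ contains the kernel of the traceless compression $\mathfrak u(N)\to\su(K)$. If $P=K$, a dimension count shows that it equals this kernel and that $\dd\pi_m$ is injective.

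It follows that $U$ is generic if and only if it is transverse to $\pi_2,\dots,\pi_N$. In that case $\Cr_m(U)$, which is the fiber product of $X$ and $R_m^\circ$, has the stated structure. Since $\su(N)\to\su(K)$ is onto, the map $(g,x)\mapsto gU(x)$ is transverse to every $\pi_m$. The parametric transversality theorem \cite{GP} gives the first assertion.
\end{proof}

The same argument applies to homotopies. Let $U_s$ be a smooth homotopy between generic maps, stationary near $s=0,1$. Let $\phi(s)$ be a cut-off function that vanishes near $0$ and $1$, and vanishes only inside the stationary intervals. Then $\ee^{\phi(s)\xi}U_s$ is generic on $X\times[0,1]$ for almost every small $\xi\in\su(N)$. We call a generic map on $X\times[0,1]$ that is stationary near the ends a \emph{generic homotopy}.

The set $R_m^\circ$ is connected. Indeed, for fixed $P$ and $z$, the unitaries of $P^\perp$ without the eigenvalue $z$ form a cell, by the Cayley transform. After orienting $U(N)$, we can therefore orient $R_m$ so that $TU(N)=\su(P)\oplus TR_m$ as oriented spaces at \emph{every} point of $R_m^\circ$. For generic $U$, the fiber product
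\[
\widetilde X=\{(x,P)\mid(U(x),P)\in R_m\}
\]
is then a closed oriented manifold. It contains $\Cr_m(U)$, with the orientation of Section~\ref{sec:results}, as an open subset.

We next describe the rest of $\widetilde X$. Let $(x_0,P_0)\in\widetilde X$ have eigenvalue $z_0$, of multiplicity $m+k$. For $x$ near $x_0$, let $K(x)$ be the spectral subspace of $U(x)$ for the $m+k$ eigenvalues close to $z_0$. Near $(x_0,P_0)$ define
\[
h(x,P)=\frac1{2\pi\ii}\log\Big(z^{-1}U(x)\big|_{K(x)\cap P^\perp}\Big).
\]
In a local unitary frame, $h$ is a Hermitian $k\times k$ matrix.

\begin{lem}\label{lem:model}
The map $h$ is a submersion near $(x_0,P_0)$. Moreover:
\begin{enumerate}
\item $\Cr_m(U)$ has full measure in $\widetilde X$;
\item the set $J_\epsilon\subset\widetilde X$ where at least $m+2$ eigenvalues of $U(x)$ lie at distance $\le\epsilon$ from $z$ has volume $O(\epsilon^2)$.
\end{enumerate}
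\end{lem}

\begin{proof}
Choose a unitary frame of $K(x)$, and let $A(x)$ be the traceless part of the matrix $(2\pi\ii)^{-1}\log(z_0^{-1}U(x)|_{K(x)})$. Its derivative at $x_0$ is $(2\pi\ii)^{-1}\delta_{x_0,K(x_0)}$, so $A$ is a submersion. Locally, $\widetilde X$ is the pull-back under $A$ of the manifold of pairs $(A,P)$ such that $A$ acts on $P\in\Gr_m(\C^{m+k})$ as a scalar $\alpha$. The map $(A,P)\mapsto(P,A|_{P^\perp}-\alpha)$ identifies this manifold with the vector bundle of Hermitian operators on $P^\perp$, and $h$ is the fiber coordinate. So $h$ is a submersion.

Locally, $\Cr_m(U)$ is the set $\det h\ne0$, which proves (1). For small $\epsilon$, the matrix $h$ has two eigenvalues of size $O(\epsilon)$ on $J_\epsilon$. By Weyl's integration formula, Lebesgue measure on a bounded set of Hermitian matrices gives the eigenvalues a bounded joint density. Covering $\widetilde X$ by finitely many charts proves (2).
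\end{proof}

The form $S_a(\Omega_P)\wedge\eta$ is smooth on the compact manifold $\widetilde X$. This proves the absolute convergence in Theorem~\ref{thm:main}.

\subsection{Local formula}

\subsubsection{The sum over all labels}

\begin{lem}\label{lem:total}
There is a constant $c$, depending only on $N$ and $m$, such that for every generic $U:X\to U(N)$,
\[
\int_{\Cr_m(U)}S_a(\Omega_K)\wedge\eta=c\int_XU^*\omega_a\wedge\eta .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:model}, the left side is an integral over $\widetilde X$. Gysin maps commute with transverse pull-back, so it suffices to prove that $(\pi_m)_![S_a(\Omega_P)]=c[\omega_a]$. By Poincar\'e duality, this means that
\begin{equation}\label{eq:pair}
\int_{R_m}S_a(\Omega_P)\wedge\pi_m^*\mu=c\int_{U(N)}\omega_a\wedge\mu
\end{equation}
for every monomial $\mu$ in $\omega_0,\dots,\omega_{N-1}$ of complementary degree.

Put $r=N-m$. Let $\mathcal F$ be the manifold of orthogonal decompositions $\C^N=P\oplus L_{m+1}\oplus\dots\oplus L_N$, where the $L_i$ are lines. Define $q:(S^1)^{r+1}\times\mathcal F\to R_m$ by
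\[
V=\ee^{2\pi\ii\theta_0}\prod_{k=1}^r\ee^{2\pi\ii\theta_kL_{m+k}} .
\]
For fixed $P$ and $z$ this is the Weyl map of $U(P^\perp)$, so $q$ has degree $\pm r!\ne0$. By \eqref{eq:loop}, $\pi_mq$ pulls back
\[
[\omega_0]\ \text{ to }\ N\dd\theta_0+\sum_{k=1}^r\dd\theta_k,
\qquad
[\omega_b]\ \text{ to }\ \sum_{k=1}^ru_{m+k}^b\,\dd\theta_k\quad(b\ge1).
\]
So the left side of \eqref{eq:pair} vanishes unless $\mu=\omega_0\wedge\omega_{b_1}\wedge\dots\wedge\omega_{b_r}$ for some $b_1,\dots,b_r$. The same is true of the right side. Such a monomial pulls back to $N\det(u_{m+k}^{b_l})\,\dd\theta_0\wedge\dots\wedge\dd\theta_r$. We apply \eqref{eq:gysin} first to $P$ and then to $\C^N$:
\[
\int_{\mathcal F}S_a(\Omega_P)\det(u_{m+k}^{b_l})
=\int_{\mathrm{Fl}(\C^N)}u_1^{a_1}\cdots u_m^{a_m}\det(u_{m+k}^{b_l})=r!\,\sigma .
\]
Here $\sigma$ is the sign of $(a_1,\dots,a_{m-1},0,b_1,\dots,b_r)$ as a permutation of $(N-1,\dots,0)$, and $\sigma=0$ if it is not such a permutation. On the other hand, $\omega_a\wedge\mu=\sigma\,\omega_{N-1}\wedge\dots\wedge\omega_0$. This proves \eqref{eq:pair}.
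\end{proof}

\subsubsection{Absence of flux through the higher crossings}

We now separate the labels. The next lemma rests on the condition $a_m=0$. It is a special case of the pointwise Gysin formulas of \cite{DF}, and has a short direct proof.

\begin{lem}\label{lem:flux}
Let $m<N$, and consider the bundle over $\Gr_{m+1}(\C^N)$ whose fiber at $K$ is the space of hyperplanes $P\subset K$. The integral of $S_a(\Omega_P)$ over the fibers is zero as a differential form.
\end{lem}

\begin{proof}
The fiber integral is a $U(N)$-invariant form on a compact symmetric space. It is therefore harmonic, and it suffices to show that its class vanishes. By \eqref{eq:gysin} for $P$, this class is the push-forward of $u_1^{a_1}\cdots u_m^{a_m}u_{m+1}^0$ from the flag bundle of $K$. The last two exponents are equal, so \eqref{eq:gysin} for $K$ gives zero.
\end{proof}

\begin{prop}\label{prop:invariance}
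Let $O\subset X$ be open. Let $U=(U_s)_{s\in[0,1]}$ be a generic homotopy of maps from a neighborhood of $\overline O$ to $SU(N)$, such that no $D_{j,m}(U_s)$ meets $\partial O$. Then
\[
\int_{\Cr_{j,m}(U_0)\cap O}S_a(\Omega_K)\wedge\eta=\int_{\Cr_{j,m}(U_1)\cap O}S_a(\Omega_K)\wedge\eta .
\]
\end{prop}

\begin{proof}
Let $\widetilde X$ now be the resolution for the map $U$ of $d+1$ variables. Let $Z\subset\widetilde X$ be the part of $\Cr_{j,m}(U)$ above $O\times[0,1]$. It is open. Its closure $\overline Z$ is compact and still lies above $O\times[0,1]$. Lemma~\ref{lem:model} applies near $\overline Z$.

A point of $\overline Z\setminus(Z\cup J_0)$ lies above $\Cr_{j,m+1}(U)$ or $\Cr_{j-1,m+1}(U)$. Conversely, take a point of one of these sets in $O\times[0,1]$ and any hyperplane $P$ in the corresponding eigenspace. Near this point of $\widetilde X$, the function $h$ is real and $\dd h\ne0$. The set $Z$ is $\{h<0\}$ in the first case and $\{h>0\}$ in the second. Hence $\overline Z\setminus J_0$ is a manifold with corners. Its faces are the two ends $s=0,1$ and two walls. Each wall is a pull-back of the whole bundle in Lemma~\ref{lem:flux}. For $m=N$ there are no walls.

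We remove $J_0$ by a cut-off. Choose smooth functions $f,g:\R\to[0,1]$ with $g=1$ near $0$, $g=0$ on $[1,\infty)$, $f=1$ on $(-\infty,m+1]$ and $f=0$ on $[m+\frac32,\infty)$. Put
\[
\chi_\epsilon=f\Big(\tr g\big(\epsilon^{-2}(U-z)^*(U-z)\big)\Big).
\]
This smooth function vanishes near $J_0$ and equals $1$ outside $J_\epsilon$. The singular values of $U-z$ are Lipschitz functions, so $|\dd\chi_\epsilon|=O(\epsilon^{-1})$.

Let $\alpha=S_a(\Omega_P)\wedge\eta$, a closed form, and apply Stokes' theorem to $\chi_\epsilon\alpha$ on $\overline Z\setminus J_0$. The function $\chi_\epsilon$ depends on $P$ only through $z$. On each wall, $\chi_\epsilon\eta$ is thus pulled back from the base, and the wall contributes zero by Lemma~\ref{lem:flux}. The integrals of $\chi_\epsilon\alpha$ over the two ends therefore differ by
\[
\pm\int_Z\dd\chi_\epsilon\wedge\alpha=O(\epsilon^{-1})\,O(\epsilon^2).
\]
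Let $\epsilon\to0$, using dominated convergence on the ends.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $I_j(U)$ be the right side of \eqref{eq:main}. By Proposition~\ref{prop:invariance} with $O=X$, it depends only on the homotopy class of the generic map $U:X\to SU(N)$. For $\zeta=\ee^{2\pi\ii/N}$ one has $\lambda_i(\zeta V)=\lambda_{i+1}(V)+1/N$. So $\Cr_{j,m}(\zeta U)=\Cr_{j+1,m}(U)$, with the same eigenbundle and orientation. Since $\zeta U$ is homotopic to $U$, we get $I_{j+1}(U)=I_j(U)$. Lemma~\ref{lem:total} now gives
\[
I_j(U)=\frac cN\int_XU^*\omega_a\wedge\eta .
\]
Both \eqref{eq:main} and \eqref{eq:mainU} follow once we know that $c=N$.

To see this, take $\iota:SU(m)\to SU(N)$, $\iota(V)=V\oplus\one$, with $a=(m-1,\dots,0)$ and $\eta=1$. Orient $SU(m)$ so that $\int\iota^*\omega_a=1$. On $D_{0,m}(\iota)$ we have $\lambda_1=\lambda_N+1$, which forces $0<\lambda_1<1$. The multiple eigenvalue is thus different from $1$, so $V=\ee^{2\pi\ii k/m}\one$ with $0<k<m$. Exactly $m-k$ of the phases $\lambda_1,\dots,\lambda_N$ then equal $k/m$, and $\lambda_{m-1}=\lambda_1$ holds only for $k=1$. Hence $D_{0,m}(\iota)$ is the single point $\ee^{2\pi\ii/m}\one$. There the eigenspace is $\C^m$ and $\delta$ is the identity of $\su(m)$. By the inverse function theorem, for a generic map $g\iota$ with $g$ close to $\one$, the set $\Cr_{0,m}(g\iota)$ is a single positive point. So $c=N$. \qed

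\subsection{Arbitrary maps}

We can change the gaps of a map without changing its eigenvectors, as long as closed gaps stay closed. Let $\Delta$ be the simplex of all gap vectors $(t_i)_{i\in\Z/N}$, with vertices $e_i$.

\begin{lem}\label{lem:gaps}
Let $U:Y\to SU(N)$ and $\rho:Y\to\Delta$ be continuous maps on a metric space, with $\rho_i=0$ wherever $t_i(U)=0$. There is a continuous map $U_\rho:Y\to SU(N)$ with gaps $\rho$ and with the same labelled eigenvectors as $U$. Any two maps $U_\rho$, $U_{\rho'}$ are homotopic relative to the set $\{\rho=\rho'\}$. In particular, $U_\rho$ is homotopic to $U$.
\end{lem}

\begin{proof}
A point $\rho\in\Delta$ determines phases $\lambda_i(\rho)$. Take an orthonormal eigenbasis $v_i$ of $U(y)$, labelled according to the phases, and set $U_\rho(y)v_i=\ee^{2\pi\ii\lambda_i(\rho(y))}v_i$. Equal eigenvalues of $U(y)$ are joined by a cyclic run of closed gaps, so they remain equal. Thus $U_\rho(y)$ does not depend on the basis. If $y_k\to y$, any sequence of such bases has a subsequence converging to such a basis for $U(y)$. This gives continuity. For the homotopy, interpolate linearly between $\rho$ and $\rho'$.
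\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(1) By continuity of the phases, $D_{j,m}(U')$ lies in any given neighborhood of $D_{j,m}(U)$ once $U'$ is close to $U$. Two generic maps close to $U$ are joined by a generic homotopy that stays close to $U$, obtained by perturbing the homotopy along short geodesics. Its crossing sets avoid $\partial O$, so Proposition~\ref{prop:invariance} gives independence of $U'$. For two choices of $O$, the set $D_{j,m}(U')$ avoids their symmetric difference when $U'$ is close to $U$, which gives independence of $O$. The comparison of two generic maps uses them only near $\overline O$, and $O$ can be arbitrarily close to $C$. So the charge is local. For the sum formula, choose disjoint sets $O$ for the pieces and apply Theorem~\ref{thm:main} to $U'$.

(2) Let $M$ be a compact neighborhood of $C$ with smooth boundary and $M\cap D_{j,2}(U)=C$. Choose a collar $[0,1]\times\partial M\subset M$ disjoint from $C$. Let $s$ be its first coordinate, with $s=1$ on $\partial M$, and put $s=0$ on the rest of $M$. Since $t_j>0$ on the collar, Lemma~\ref{lem:gaps} applies on $M$ to
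\[
\rho=(1-s)\,t(U)+s\,e_j .
\]
On $\partial M$ the map $U_\rho$ is a constant central element. Extend it by this constant to a map $U_C:X\to SU(N)$. Then $U_C=U$ near $C$ and $D_{j,2}(U_C)=C$. By (1), with $n=a_1$,
\begin{equation}\label{eq:UC}
Q_a(C;\eta)=\int_XU_C^*\omega_n\wedge\eta .
\end{equation}
This is an integer if the class of $\eta$ is integral.

(3) Since $t_i>0$ on $M$, we may replace $\rho$ by $(1-s)e_i+se_j$, through a homotopy fixed on $\partial M$. Multiply the resulting map on $X$ by the null-homotopic scalar function $\ee^{-2\pi\ii\lambda_{j+1}}$, formed with its own phases. We obtain the map equal to $\ee^{2\pi\ii sE_{i,j}}$ on the collar and to $\one$ elsewhere. After a further homotopy, the projection $E_{i,j}$ is smooth and independent of $s$. Now \eqref{eq:UC} and \eqref{eq:loop} give
\[
Q_a(C;\eta)=\int_{\partial M}\tr\Omega_{E_{i,j}}^n\wedge\eta .
\]
Finally, $\tr\Omega_E^n$ represents $n!\ch_n(E^*)=(-1)^nn!\ch_n(E)$.
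\end{proof}

\subsection{Removal of crossings}

\subsubsection{Proof of Theorem~\ref{thm:remove}}

The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. We may assume that $D_{j,m}(U)=\emptyset$, so that $\tau=t_j+\dots+t_{j+m-2}$ is positive on $X$. Put $\rho_i=t_i/\tau$ for these $m-1$ labels and $\rho_i=0$ for the others. The map $U_\rho$ of Lemma~\ref{lem:gaps} satisfies $\lambda_{j+m-1}=\dots=\lambda_{j+N}$. This is an eigenvalue of multiplicity at least $N-m+2$. So $\ee^{-2\pi\ii\lambda_{j+N}(U_\rho)}U_\rho$ takes values in $F_{m-2}$, and it is homotopic to $U$ in $U(N)$.

$(3)\Rightarrow(1)$. Let $V:X\to F_{m-2}$ be homotopic to $U$, and fix $\Lambda\in U(N)$ with simple spectrum. For every $z$, the matrix $V\Lambda-z$ differs from $\Lambda-z$ by a matrix of rank at most $m-2$. Its kernel therefore has dimension at most $m-1$. Join $U$ to $V\Lambda$ by a homotopy in $U(N)$. Since $\det U=1$, the determinant of this homotopy has a continuous $N$th root that starts at $1$. Dividing by it gives a homotopy in $SU(N)$ and does not change multiplicities. \qed

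\subsubsection{Proof of Theorem~\ref{thm:count}}

By Theorem~\ref{thm:main}, each of the $N$ sets $\Cr_{j,m}(U')$ has signed cardinality $w=w(U)$. This gives the lower bound.

For the upper bound, recall that the matrices in $SU(N)$ with multiplicities $m_1,\dots,m_l$ form a submanifold of codimension $\sum_i(m_i^2-1)$ \cite[Section 3.1]{GT}. Let $Y$ be the open set where all multiplicities are less than $m$. Let $G\supset Y$ be the open set where we also allow one eigenvalue of multiplicity exactly $m$. The complement of $Y$ has codimension $d=m^2-1\ge3$, and that of $G$ has codimension at least $d+3$. So $Y$ and $G$ are simply connected, and we may assume that $U$ is generic with values in $G$.

The set $G\setminus Y$ is the disjoint union of $N$ cooriented submanifolds of codimension $d$, closed in $G$, one for each label $j$. Each is connected, since a dense subset of it consists of the conjugacy classes parametrized by one open face of $\Delta$. The Thom isomorphism and the relative Hurewicz theorem give
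\[
\pi_d(G,Y)\cong H_d(G,Y)\cong\Z^N,
\]
with a basis formed by small normal disks.

Choose a closed ball in $X$ whose interior contains the finite set $U^{-1}(G\setminus Y)$. The restriction of $U$ to this ball has class $(w,\dots,w)$. As a map of pairs, it is therefore homotopic to a sum of $N|w|$ normal disks. Using a collar, extend the homotopy over the rest of $X$ with values in $Y$. The resulting map meets $G\setminus Y$ at exactly $N|w|$ points, and is smooth and transverse near them. Smooth it elsewhere, and make it generic by Proposition~\ref{prop:generic} with $g$ close to $\one$. Neither step changes the number of these points. \qed

\subsubsection{Proof of Corollary~\ref{cor:torus}}

Write $B_+$ for $B$ with a disjoint base point, so that $\Sigma(B_+)=(B\times S^1)/(B\times\{0\})$. If $B$ is a product of spheres, then $\Sigma(B_+)$ is homotopy equivalent to a wedge of spheres. By Theorem~\ref{thm:remove} with $m=3$, it thus suffices to deform each based map $S^k\to SU(N)$, $k\le2N-1$, into $F_1$ within $U(N)$.

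By Bott's theorem, $\pi_k(SU(N))$ vanishes in this range unless $k=2n+1$ with $1\le n<N$. In that case $W_{2n+1}$ is an isomorphism from $\pi_k(SU(N))=\pi_k(U(N))$ to $\Z$; see \cite{BS}. That a generator comes from $F_1$ goes back to Toda \cite{To}, and can be seen as follows. Let $B=(\C P^1)^n$, and let $L:B\to\C P^n\subset\C P^{N-1}$ be the multiplication of binary linear forms. By \eqref{eq:loop}, the map $\ee^{2\pi\ii\theta L}:\Sigma(B_+)\to F_1$ has winding number
\[
\frac1{n!}\int_B(u_1+\dots+u_n)^n=1,
\]
where $u_i$ is the hyperplane class of the $i$th factor. Its restriction to the top sphere of the wedge is the required generator. \qed

\subsubsection{Proof of Theorem~\ref{thm:hidden}}

Let $\xi\cong\su(P)$ be the bundle of traceless Hermitian operators on the tautological bundle over $\Gr_r(\C^N)$, where $2\le r<N$. Let $e:B_+\to\Th(\xi)$ be the zero section of its Thom space, restricted to $B$. The Cayley transform identifies $F_r/F_{r-1}$ with $\Th(\R\oplus\xi)=\Sigma\Th(\xi)$. Miller's theorem \cite{Mi} says that the filtration $(F_k)$ splits stably. In particular, the projection $F_r\to F_r/F_{r-1}$ extends to a stable map $\kappa:U(N)\to\Sigma\Th(\xi)$.

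\begin{lem}\label{lem:stable}
One has $\mult(U_B)\le r+1$. If $\mult(U_B)\le r$, then $e$ is stably null-homotopic.
\end{lem}

\begin{proof}
Regard $U_B$ and $V=\ee^{2\pi\ii\theta P}$ as maps on $\Sigma(B_+)\simeq S^1\vee\Sigma B$, where the circle is $\{P_0\}\times S^1$. On the circle, $U_B$ is constant. On the simply connected summand $\Sigma B$, the factor $\ee^{-2\pi\ii\theta P_0}$ is null-homotopic, because it factors through $S^1$. So $U_B$ is homotopic to the map $V'$ that is constant on $S^1$ and equals $V$ on $\Sigma B$. This map takes values in $F_r$, and Theorem~\ref{thm:remove} gives the first claim.

The projection of $V$ to $F_r/F_{r-1}$ is $\Sigma e$, up to a reparametrization of $\theta$. The projection of $V'$ is homotopic to it, since the target is simply connected. Hence $\kappa U_B\simeq\Sigma e$. If $\mult(U_B)\le r$, then $U_B:B\times S^1\to U(N)$ deforms into $F_{r-1}$ by Theorem~\ref{thm:remove}. So $\kappa U_B$ is stably null on $(B\times S^1)_+$. The quotient map $(B\times S^1)_+\to\Sigma(B_+)$ has a stable section, and the second claim follows.
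\end{proof}

It remains to show that $e$ is stably non-trivial in both cases.

\medskip\noindent\emph{The case $B=\HP^2$.} For $r=2$, the sphere bundle $S(\xi)$ is the flag bundle of $P$, and there is a cofiber sequence $S(\xi)_+\to\Gr_2(\C^6)_+\to\Th(\xi)$. If $e$ were stably null, the inclusion of $B$ would lift to a stable map $f:B_+\to S(\xi)_+$. In cohomology modulo $2$,
\[
Sq^2(u_1u_2^2)=u_1^2u_2^2=c_2(P)^2 .
\]
The class on the right comes from the Grassmannian, so $f^*$ sends it to its restriction to $\HP^2$. This restriction is non-zero, because $c_2(P)$ generates the ring $H^*(\HP^2)$. But $f^*$ commutes with $Sq^2$ and $H^6(\HP^2;\Z/2)=0$, a contradiction.

\medskip\noindent\emph{The case $B=\Gr_r(\C^N)$, with $r$ a power of a prime $p$.} Let $\mathcal M\to Y$ be a bundle over a finite complex whose fiber is a closed manifold, with a compact Lie structure group acting smoothly. Let $\chi(\mathcal M)\in\pi^0_s(Y)$ be its Becker--Gottlieb transfer \cite{BG} followed by the collapse $\mathcal M_+\to S^0$. This class is natural in $Y$. By definition, the transfer is the fiberwise Pontryagin--Thom collapse followed by the zero section of the vertical tangent bundle. If the vertical tangent bundle is pulled back from a bundle $\xi'$ on $Y$, these two steps can be taken in the opposite order. Then $\chi(\mathcal M)$ factors through the zero section $Y_+\to\Th(\xi')$.

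Let $\mathcal M\to B\times B$ have as fiber at $(P,P')$ the unitary isomorphisms $P\to P'$ modulo scalars. Its vertical tangent bundle is the pull-back of $\xi$ from the first factor. So $\chi(\mathcal M)$ factors through $e\wedge\mathrm{id}_{B_+}$, and it suffices to show that $\chi(\mathcal M)\ne0$ for large $N$.

Let $\Gamma\subset U(r)$ be generated by the clock and shift matrices. It is a finite $p$-group acting irreducibly. The group $H=\Gamma\times\Gamma$ acts on $PU(r)$ by left and right multiplication. This $H$-manifold defines an element $\gamma$ of the Burnside ring $A(H)$, whose mark at a subgroup is the Euler characteristic of the fixed set \cite{tD}. The natural map $A(H)\to\pi^0_s(BH)$ sends $\gamma$ to the class $\chi$ of the associated bundle with fiber $PU(r)$. By Carlsson's theorem \cite{Ca}, this map is the completion at the augmentation ideal $I$, so its kernel is $\bigcap_kI^k$.

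As $H$ is a $p$-group, the marks of elements of $I$ are divisible by $p$. All marks therefore vanish on $\bigcap_kI^k$. The fixed set of the diagonal subgroup is the centralizer of $\Gamma$ in $PU(r)$. It is non-empty, and it is finite by Schur's lemma. So $\gamma$ has a non-zero mark, and its image in $\pi^0_s(BH)$ is non-zero.

The group $\pi_s^{-1}$ of a finite complex is finite, so Milnor's $\lim^1$ term vanishes. Hence the image of $\gamma$ is already non-zero on $Y\times Y$ for some finite skeleton $Y$ of $B\Gamma$. For all large $N$, the rank $r$ bundle on $Y$ defined by $\Gamma\subset U(r)$ is induced by a map $Y\to\Gr_r(\C^N)$. The pull-back of $\mathcal M$ to $Y\times Y$ is then the associated bundle above. Thus $\chi(\mathcal M)\neq0$. \qed

\end{document}
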